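\documentclass[a4paper]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Of}{\mathcal{O}_F}
\newcommand{\Oh}{\hat{\mathcal{O}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\op}{\mathfrak{o}_{\mathfrak{p}}}
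\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator*{\Res}{Res}

\title{Sup-norm bounds for ramified Maa\ss\ newforms over number fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Assing's hybrid sup-norm bounds for Hecke--Maa\ss\ newforms of arbitrary level and central character on $GL(2)$ over a number field. The newform is replaced by a vector valued form of square-free level, so that no ramified Whittaker function or matrix coefficient has to be evaluated. The matrix counting is done from scratch, using one lattice point estimate in rank two.
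\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the sup-norm problem for Hecke--Maa\ss\ newforms on $GL_2$ over a number field. Bounds for arbitrary level and central character are due to Assing \cite{As}. They unify the theorem of Blomer, Harcos, Maga and Mili\'cevi\'c \cite{BHMM}, for square-free level and trivial central character, with that of Saha \cite{Sa17} over $\Q$. The proof in \cite{As} rests on the analysis of local Whittaker functions and matrix coefficients in \cite{Sa17} and on the matrix counting in \cite{BHMM}. We prove the same bounds without quoting any result of these three papers. Stronger bounds are known in some special cases over $\Q$, see \cite{KNS,AT}; we do not pursue them.

As in the work of Iwaniec and Sarnak \cite{IS}, we use the Whittaker expansion near the cusps and amplification in the bulk. Three observations shorten the argument.
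\begin{itemize}
\item A translate of the newform lies in a small space $V$ that is stable under a Hecke congruence subgroup of square-free level. We estimate a whole orthonormal basis of $V$ at once. The ramification then enters only through $\dim V$, which is bounded by counting oldforms.
\item Two Whittaker coefficients of this vector valued form are orthogonal unless their frequencies differ by an integer. After Cauchy--Schwarz, only the $L^2$-norms of the ramified Whittaker functions remain.
\item At a complex place, once the lower left entry of a matrix is fixed, two further coordinates lie near a real surface. Covering this surface by balls reduces the count to the rank two lattice that already appears over $\Q$.
\end{itemize}

Several other ingredients are borrowed. Translating the newform and measuring the representation it generates under a compact group is an idea of Marshall \cite{Ma} and Saha \cite{Sa17}; see \cite{Sa20} for general vectors on compact quotients. Sums over a basis of a $K$-type were studied in \cite{BHMM22} and, closest to our setting, in \cite{As21}, where the local Whittaker averages are computed case by case. The reduction by Atkin--Lehner operators, the rank two lattice and the divisor argument for square determinants come from \cite{BHo,HT,Te}. From \cite{BHMM} we take the adelic point of view on counting, the use of a pre-trace inequality, the auxiliary modulus and the rigidity argument of Lemma~\ref{lm:rigid}. We prove all of these in the form we need.

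\subsection{Set-up and notation}

Let $F$ be a number field of degree $n$, with ring of integers $\Of$, different $\df$ and ad\`ele ring $\A=F_\infty\times\A_\fin$. Put $\Oh=\prod_\p\op$. Let $F^\R$ be the maximal totally real subfield and $m=[F:F^\R]$. At an archimedean place $\nu$ we set $n_\nu=[F_\nu:\R]$ and $\abs{\cdot}_\nu=\abs{\cdot}^{n_\nu}$. For a tuple $T=(T_\nu)$ we write $\abs T_\R$ and $\abs T_\C$ for the products of $\abs{T_\nu}_\nu$ over the real and the complex places, and $\abs T_\infty=\abs T_\R\abs T_\C$. The id\`ele norm is $\abs\cdot_\A$. Implied constants may depend on $F$ and $\epsilon$.

Let $G=GL_2$ with centre $Z$ and standard maximal compact subgroup $K=\prod_vK_v$, and put $n(x)=\mat1x01$ and $a(y)=\mat y001$. For $k\geq1$ let $K_{0,\p}(k)$ consist of the $\mat abcd\in K_\p$ with $c\in\p^k$, and let $K_{1,\p}(k)$ be its subgroup where $a\in1+\p^k$. For $k=0$ both groups are $K_\p$. Haar measures are fixed at infinity, and give volume one to $\op^\times$ and $PGL_2(\op)$. Norms $\norm\cdot_2$ are taken on $[G]=Z(\A)G(F)\backslash G(\A)$.

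Let $\pi$ be a unitary cuspidal automorphic representation of $G(\A)$, realised on cusp forms. As in \cite{As} we assume that
\[
\pi_\nu\cong\eta_\nu\otimes\big(\abs\cdot_\nu^{it_\nu}\boxplus\abs\cdot_\nu^{-it_\nu}\big),\qquad t_\nu\in\R,
\]
with unitary characters $\eta_\nu$. We put $T_\nu=\max(1,\abs{t_\nu})$, and call a vector \emph{spherical} if each $K_\nu$ acts on it by $\eta_\nu\circ\det$. Write the conductor of $\pi$ as $\n=\n_0^2\n_2$ with $\n_2$ square-free. Let $\m$ be the conductor of the central character $\omega$, and put
\[
\m_1=\m/\gcd(\m,\n_0\n_2).
\]
The newform $\phi_\circ\in\pi$ is the spherical vector fixed by all $K_{1,\p}(v_\p(\n))$, scaled so that $\norm{\phi_\circ}_2=1$.

\subsection{Statement of results}

\begin{theorem}\label{th:1}
We have
\[
\norm{\phi_\circ}_\infty\ll(\abs T_\infty\No(\n))^\epsilon\,\No(\n_0\m_1)^{\frac12}\Big(\abs T_\infty^{\frac5{12}}\No(\n_2)^{\frac13}+\abs T_\R^{\frac14}\abs T_\C^{\frac12}\No(\n_2)^{\frac14}\Big).
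\]
\end{theorem}

\begin{theorem}\label{th:2}
If $m\geq2$, then
\[
\norm{\phi_\circ}_\infty\ll(\abs T_\infty\No(\n))^\epsilon\,\No(\n_0\m_1)^{\frac12}\big(\abs T_\infty\No(\n_2)\big)^{\frac12-\frac1{8m-4}}.
\]
\end{theorem}

\begin{rem}
Since $\m_1$ divides $\m$, these contain Theorems~1.1 and~1.2 of the arXiv version of \cite{As}, which are stated with $\m$ in place of $\m_1$. The ideal $\m_1$ already appears in the proofs there, and in \cite{Sa17}.
\end{rem}

Both theorems follow from a statement that does not mention newforms. For a square-free ideal $\s$ let
\[
\Rc=\left\{\mat abcd\in M_2(\Oh)\colon c\in\s\Oh\right\}.
\]
For a finite dimensional space $V\subset\pi$ with orthonormal basis $(\phi_i)$ put $\Phi_V=\sum_i\abs{\phi_i}^2$. This is independent of the basis, and $\abs\phi^2\leq\Phi_V$ for every unit vector $\phi\in V$.

\begin{theorem}\label{th:3}
Let $\s$ be square-free and let $\cf$ be a non-zero ideal divisible by $\s$ and $\n$. Put $N=\No(\s)$ and $Q=\abs T_\infty\No(\cf)$. Let $V\subset\pi$ be a space of spherical vectors that is stable under $\Rc^\times$ and fixed pointwise by $\Rc^\times\cap(1+\cf\Rc)$. Then
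\[
\norm{\Phi_V}_\infty\ll Q^\epsilon\dim V\Big(\abs T_\infty^{\frac56}N^{\frac23}+\abs T_\R^{\frac12}\abs T_\C N^{\frac12}\Big).
\]
If $m\geq2$, then also $\norm{\Phi_V}_\infty\ll Q^\epsilon\dim V\,(\abs T_\infty N)^{1-\frac1{4m-2}}$.
\end{theorem}

The dependence on $\dim V$ is optimal, since $\Phi_V$ has integral $\dim V$.

\subsection{Guide to the paper}

Section~\ref{sec:red} constructs $V$ and moves the point of evaluation into a convenient position. Section~\ref{sec:whit} treats points high in a cusp and Section~\ref{sec:bulk} the remaining ones. The theorems are deduced in Section~\ref{sec:end}.

Besides textbook material, we quote Casselman's count of oldforms, the bounds of Iwaniec and Hoffstein--Lockhart for Rankin--Selberg $L$-functions near $s=1$, and a uniform bound for the $K$-Bessel function. Each is stated where it is used. We write $A\preccurlyeq B$ if $A\ll Q^\epsilon B$ for every $\epsilon>0$.

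\section{The reduction step}\label{sec:red}

\subsection{Local preliminaries}

Casselman \cite{Ca} proved that in an infinite dimensional irreducible admissible representation of $G(F_\p)$ with conductor $\p^h$, the $K_{1,\p}(k)$-fixed vectors form a space of dimension $\max(0,k-h+1)$. We only use that this is at most $k+1$.

\begin{lemma}\label{lm:local}
Take $\s=\n_2$, let $\p\mid\n$ and put $r=v_\p(\n_0\m_1)$. There is a normal subgroup $H_\p$ of $\Rc_\p^\times$, containing $1+\n\Rc_\p$, which fixes a translate of the new vector of $\pi_\p$ and satisfies
\[
\dim\pi_\p^{H_\p}\leq(2v_\p(\n)+1)\,\No(\p)^r.
\]
\end{lemma}

\begin{proof}
Put $i=v_\p(\n_0)$ and $s=v_\p(\n_2)$, and let $\varpi$ be a uniformizer. Then $v_\p(\n)=2i+s$ and $r=\max(i,v_\p(\m)-s)$, so
\[
r\geq i,\qquad v_\p(\m)\leq r+s\leq v_\p(\n).
\]
Let $\mathfrak a$ be the kernel of the ring homomorphism $\Rc_\p\to\op/\p^s$, $\mat abcd\mapsto a$. As $\mathfrak a$ is a two-sided ideal, the group
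\[
H_\p=\Rc_\p^\times\cap(1+\varpi^r\mathfrak a)=\left\{\mat abcd\in K_\p\colon a-1,\,c\in\p^{r+s},\ \ b,\,d-1\in\p^r\right\}
\]
is normal in $\Rc_\p^\times$. It contains $1+\n\Rc_\p$. The new vector transforms under $K_{0,\p}(2i+s)$ by $\omega_\p(a)$, so its translate by $a(\varpi^i)$ is fixed by $H_\p$.

Put $k=2r+s\leq2v_\p(\n)$. The group $H'=a(\varpi^{-r})H_\p a(\varpi^r)$ is the kernel of
\[
K_{0,\p}(k)\to(\op/\p^{r+s})^\times\times(\op/\p^r)^\times,\qquad\mat abcd\mapsto(a,d).
\]
Thus $\pi_\p^{H'}$ is a sum of eigenspaces for characters $\chi_1(a)\chi_2(d)$. Since $\chi_1\chi_2=\omega_\p$ on $\op^\times$, at most $\No(\p)^r$ characters occur. Extend $\chi_2$ to $F_\p^\times$. In the twist $\chi_2^{-1}\otimes\pi_\p$ the corresponding eigenspace is fixed by $K_{1,\p}(k)$, so it has dimension at most $k+1$.
\end{proof}

\begin{cor}\label{cor:red}
Theorem~\ref{th:3} implies Theorems~\ref{th:1} and~\ref{th:2}.
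\end{cor}

\begin{proof}
Take $\s=\n_2$ and $\cf=\n$. Let $V$ consist of the spherical vectors fixed by $H_\p$ for $\p\mid\n$ and by $K_\p$ for $\p\nmid\n$. By Lemma~\ref{lm:local} this space satisfies the hypotheses of Theorem~\ref{th:3}, contains a translate of $\phi_\circ$, and has dimension $\ll\No(\n)^\epsilon\No(\n_0\m_1)$. Now use $\norm{\phi_\circ}_\infty^2\leq\norm{\Phi_V}_\infty$.
\end{proof}

From now on we work in the setting of Theorem~\ref{th:3}.

\subsection{A generating domain}

For a row vector $w=(c,d)$ let $\norm w_\nu=(\abs c^2+\abs d^2)^{n_\nu/2}$ and $\norm w_\p=\max(\abs c_\p,\abs d_\p)$, and put $\norm w=\prod_v\norm{w_v}_v$. We call $g=n(x)a(y)$, with $x\in\A$ and $y\in\A^\times$, \emph{reduced} if
\begin{equation}\label{eq:reduced}
\norm{\xi g}\geq N^{-\frac12}\qquad\text{for all }0\neq\xi\in F^2.
\end{equation}
We need two facts from reduction theory \cite{Go}. For every $g\in G(\A)$ the function $\xi\mapsto\norm{\xi g}$ is bounded by a given constant on only finitely many lines in $F^2$. Moreover one can write
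\begin{equation}\label{eq:siegel}
g=\gamma\begin{pmatrix}y_1&x_1\\0&y_2\end{pmatrix}k,\qquad\gamma\in G(F),\quad k\in K,\quad\abs{y_1}_\A\gg\abs{y_2}_\A.
\end{equation}

\begin{prop}\label{pr:domain}
It suffices to prove the bounds of Theorem~\ref{th:3} for $\Phi_V(g)$ with $g$ reduced.
\end{prop}

\begin{proof}
Let $K^*$ be generated by $Z(\A)$, the groups $K_\nu$, the group $\Rc^\times$, and the matrices $\mat01{\varpi_\p}0\in G(F_\p)$ for $\p\mid\s$. This group normalizes $\Rc$. By the Iwasawa decomposition, and the Bruhat decomposition modulo $\p\mid\s$, every element of $G(\A)$ has the form $n(x)a(y)k^*$ with $k^*\in K^*$.

Define $\norm\cdot^*$ like $\norm\cdot$, but with the local norm $\max(\No(\p)^{1/2}\abs c_\p,\abs d_\p)$ at $\p\mid\s$. Then $\norm w\leq\norm w^*\leq N^{1/2}\norm w$. A check on generators gives $\norm{wk^*}^*=\abs{\det k^*}_\A^{1/2}\norm w^*$ for $k^*\in K^*$.

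Given $g_0\in G(\A)$, choose $\gamma\in G(F)$ minimizing $\norm{(0,1)\gamma g_0}^*$, and write $\gamma g_0=gk^*$ with $g=n(x)a(y)$. Then $\norm{\xi g}^*\geq\norm{(0,1)g}^*=1$ for all $\xi\neq0$, so $g$ is reduced. Finally $\Phi_V(g_0)=\Phi_{\pi(k^*)V}(g)$, and $\pi(k^*)V$ has the same dimension as $V$ and satisfies the same hypotheses.
\end{proof}

We fix a reduced $g=n(x)a(y)$ for the rest of the paper. Let $\bphi=(\phi_i)$ be the row vector formed by an orthonormal basis of $V$, so that $\Phi_V=\norm\bphi^2$. There is a representation $\rho$ of $Z(\A)\Rc^\times$ by unitary matrices with
\begin{equation}\label{eq:rho}
\bphi(h\,u)=\bphi(h)\rho(u)\qquad(h\in G(\A),\ u\in Z(\A)\Rc^\times).
\end{equation}

\subsection{Counting field elements in boxes}

For $r\in\A^\times$ we call $\Bc(r)=\{u\in\A\colon\abs{u_v}_v\leq\abs{r_v}_v\text{ for all }v\}$ a \emph{box of size} $\abs r_\A$.

\begin{lemma}\label{lm:box}
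Let $\Bc$ be a box of size $R$.
\begin{enumerate}
\item[(a)] $\Bc$ contains $\ll R$ elements of $F^\times$, and a translate of $\Bc$ contains $\ll1+R$ elements of $F$.
\item[(b)] We have $\abs y_\A\gg1/N$. The number of $0\neq\xi\in F^2$ with $\xi g\in\Bc^2$ is
\[
\ll RN^{\frac12}+R^2/\abs y_\A.
\]
For a translate of $\Bc^2$ the same bound holds with $1$ added, and with $\xi=0$ allowed.
\item[(c)] A non-zero $l\in\Of$ has $\ll H^\epsilon$ factorizations $l=l_1l_2$ in $\Of$ such that all conjugates of $l_1$ and $l_2$ are bounded by $H\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about translates follow by taking differences. If $R<1$, then $\Bc\cap F^\times$ is empty by the product formula. For $R\geq1$, part (a) is \cite[Chapter~V, \S1, Theorem~0]{La}.

For (b) write $g$ as in \eqref{eq:siegel}. Then $\abs{y_2}_\A=\norm{(0,1)\gamma^{-1}g}\geq N^{-1/2}$, so $\abs y_\A=\abs{y_1y_2}_\A\gg1/N$. Put $\xi\gamma=(\xi_1,\xi_2)$. Both $\xi_1y_1$ and $\xi_1x_1+\xi_2y_2$ lie in a fixed box of size $\ll R$. Applying (a) separately for $\xi_1=0$ and $\xi_1\neq0$ bounds the count by
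\[
\ll\frac R{\abs{y_2}_\A}+\frac R{\abs{y_1}_\A}\Big(1+\frac R{\abs{y_2}_\A}\Big)\ll RN^{\frac12}+\frac{R^2}{\abs y_\A}.
\]

In (c) there are $\ll H^\epsilon$ choices for the ideal $(l_1)$. The conjugates of $l_1$ have modulus in $[H^{1-n},H]$, so Dirichlet's unit theorem leaves $\ll(\log H)^n$ generators.
\end{proof}

\section{Bounds via Whittaker expansions}\label{sec:whit}

The aim of this section is Proposition~\ref{pr:whit}, which is strong when $\abs y_\A$ is large.

We begin with a normalization. The characters of $F_\infty^\times$ that are trivial on $\Of^\times$ form a cocompact subgroup of the dual group, and they extend to Hecke characters unramified at all finite places. Twisting by such a character changes neither $\Phi_V$ nor our hypotheses. So we may assume that the $\eta_\nu$ lie in a fixed compact set. The analytic conductor of $\pi$ then satisfies $C(\pi)\ll Q^2$.

\subsection{The Whittaker expansion of a vector valued form}

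Let $\psi$ be the standard character of $F\backslash\A$, with conductor $\df^{-1}$. By uniqueness of Whittaker models,
\begin{equation}\label{eq:exp}
\bphi(g)=\sum_{\xi\in F^\times}\psi(\xi x)\,W_\infty(\xi y_\infty)\,\bw(\xi y_\fin).
\end{equation}
Here $W_\infty=\prod_\nu W_\nu$, where $W_\nu$ is the spherical vector in the Kirillov model of $\pi_\nu$, of norm one in $L^2(F_\nu^\times,d^\times u)$. The function $\bw=(w_i)$ on $\A_\fin^\times$ is vector valued.

By \eqref{eq:rho}, the norm $\norm{\bw(u)}$ is $\Oh^\times$-invariant, and
\[
\bw(u)\rho(n(b))=\psi(ub)\,\bw(u)\qquad(b\in\Oh).
\]
Since $\rho$ is unitary, this gives the key fact
\begin{equation}\label{eq:orth}
\bw(u)\perp\bw(u')\quad\text{unless}\quad u-u'\in\df^{-1}\Oh.
\end{equation}
Taking $b\in\cf\Oh$ also shows that $\bw$ is supported in $(\cf\df)^{-1}\Oh$.

\begin{lemma}\label{lm:mass}
For $0<\epsilon<1$ we have $\int_{\A_\fin^\times}\norm{\bw(u)}^2\abs u_\A^\epsilon\,d^\times u\ll Q^{O(\epsilon)}\dim V$.
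\end{lemma}

\begin{proof}
Let $S$ be the set of primes dividing $\cf\df$, and let $D(s)=L^S(1+s,\pi\times\tilde\pi)/\zeta_F^S(2+2s)$, where the Euler products run over the primes outside $S$. The Rankin--Selberg method \cite[\S2.2]{MV} gives, for $s>0$,
\begin{align*}
\int_{\A_\fin^\times}\abs{w_i(u)}^2\abs u_\A^s\,d^\times u&=D(s)\int_{F_S^\times}\abs{w_i(u)}^2\abs u_\A^s\,d^\times u,\\
1=\norm{\phi_i}_2^2&=c_F\Res_{s=0}D(s)\int_{F_S^\times}\abs{w_i(u)}^2\,d^\times u,
\end{align*}
where $c_F>0$ depends only on $F$. We quote the standard bounds
\[
L(1+\epsilon,\pi\times\tilde\pi)\ll C(\pi)^\epsilon,\qquad\Res_{s=1}L(s,\pi\times\tilde\pi)\gg C(\pi)^{-\epsilon}
\]
of Iwaniec \cite{Iw} and Hoffstein--Lockhart \cite{HL}. For number fields see \cite[Lemma~3]{BHa}, \cite[\S2.2.2]{MV} and \cite{Li}. The Euler factors at $\p\in S$ are $\asymp1$ for $s\geq1$, by the bound $\frac14$ towards the Ramanujan conjecture \cite{GJ}. Hence $D(\epsilon)/\Res_{s=0}D(s)\ll Q^{O(\epsilon)}$. On the support of $w_i$ we have $\abs u_\A\leq\No(\cf\df)$. Each $i$ therefore contributes $\ll Q^{O(\epsilon)}$.
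\end{proof}

For $u\in F_\nu$ write $z=2\pi\abs u/T_\nu$ and define
\[
\beta_\nu(u)=(1+z)^{-3},\qquad\alpha_\nu(u)=(1+z)^{-3}\big(T_\nu^{-\frac23}+\abs{1-z}\big)^{-\frac12}.
\]
Put $\alpha=\prod_\nu\alpha_\nu$ and $\beta=\prod_\nu\beta_\nu$.

\begin{lemma}\label{lm:bessel}
We have $\abs{W_\infty}^2\ll\alpha\beta$.
\end{lemma}

\begin{proof}
The explicit formula for the spherical Whittaker function, together with Stirling's formula for its norm, gives
\[
\abs{W_\nu(u)}^2\asymp\abs u_\nu T_\nu^{1-n_\nu}e^{\pi n_\nu\abs{t_\nu}}K_{in_\nu t_\nu}(2\pi n_\nu\abs u)^2.
\]
If $\abs{t_\nu}\geq1$ and $z\leq2$, then $\abs u_\nu T_\nu^{1-n_\nu}\ll T_\nu$, and the claim follows from the uniform estimate
\[
e^{\pi\abs\tau}K_{i\tau}(v)^2\ll\min\big(\abs\tau^{-\frac23},\abs{v^2-\tau^2}^{-\frac12}\big)\qquad(\tau\in\R,\ \abs\tau\geq1,\ 0<v\leq2\abs\tau)
\]
of \cite{Ba}; see also \cite[(3.1)]{Te}. In all other cases it follows from $\abs{K_{i\tau}(v)}\leq K_0(v)\ll(1+\abs{\log v})e^{-v}$.
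\end{proof}

\subsection{The Whittaker bound}

\begin{prop}\label{pr:whit}
We have
\[
\Phi_V(g)\preccurlyeq\dim V\Big(\abs T_\infty^{\frac23}+\frac{\abs T_\infty}{\abs y_\A}\Big).
\]
\end{prop}

\begin{proof}
Divide $F^\times$ into classes $\mathcal C$, putting $\xi$ and $\xi'$ together if $(\xi-\xi')y_\fin\in\df^{-1}\Oh$. By \eqref{eq:orth}, different classes give orthogonal contributions to \eqref{eq:exp}. Lemma~\ref{lm:bessel} and Cauchy--Schwarz within each class yield $\Phi_V(g)\ll S_1S_2$, where
\[
S_1=\sup_{\mathcal C}\sum_{\xi\in\mathcal C}\alpha(\xi y_\infty),\qquad S_2=\sum_{\xi\in F^\times}\beta(\xi y_\infty)\norm{\bw(\xi y_\fin)}^2.
\]

To estimate $S_1$, tile each $F_\nu$ by intervals or squares of side $T_\nu^{1/3}$. This tiles $F_\infty$ by cells of volume $\abs T_\infty^{1/3}$, and on each cell $\alpha$ varies by a bounded factor. By Lemma~\ref{lm:box}(a), a cell contains $\xi y_\infty$ for $\ll1+\abs T_\infty^{1/3}/\abs y_\A$ elements $\xi$ of a given class. Since $\int_{F_\infty}\alpha(u)\,du\ll\abs T_\infty$, we obtain
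\[
S_1\ll\abs T_\infty^{\frac23}+\abs T_\infty/\abs y_\A.
\]

To estimate $S_2$, put $H(u)=\beta(u_\infty)\norm{\bw(u_\fin)}^2\abs u_\A^\epsilon$ for $u\in\A^\times$. This function changes by a bounded factor under multiplication by the compact neighbourhood $\{\frac12\leq\abs{u_\nu}\leq2\}\times\Oh^\times$ of $1$. As $F^\times$ is discrete in $\A^\times$ and $\abs{\xi y}_\A=\abs y_\A\gg1/N$, Lemma~\ref{lm:mass} gives
\[
S_2=\abs y_\A^{-\epsilon}\sum_{\xi\in F^\times}H(\xi y)\ll N^\epsilon\int_{\A^\times}H(u)\,d^\times u\ll Q^{O(\epsilon)}\dim V.\qedhere
\]
\end{proof}

\section{Bounds in the bulk}\label{sec:bulk}

We first fix an auxiliary integer $q$ that depends only on $F$. The elements of $F^\times$ with even valuation at every prime form a finite group modulo squares, because the class group is finite and $\Of^\times$ is finitely generated. Each non-trivial class is a non-square in some $F_\p$. Let $q$ be a positive multiple of $8$ that is divisible by one such $\p$ for every class. Then $1+q\op$ consists of squares for all $\p\mid q$, and
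\begin{equation}\label{eq:q}
\begin{gathered}
\text{an element of $F^\times$ with even valuations that is a square}\\
\text{in $F_\p$ for all $\p\mid q$ is a square in $F$.}
\end{gathered}
\end{equation}

\subsection{Amplification and the pre-trace inequality}

Let $c_0$ be a large constant depending on $F$, and let $c_0(\log2Q)^2\leq L\ll Q^2$. By the prime ideal theorem for the narrow ray class group modulo $q$, there is a set $\Pc\subset\Of$ with $\sharp\Pc\asymp L/\log L$ and the following properties.
\begin{itemize}
\item Each $\ell\in\Pc$ is totally positive, congruent to $1$ modulo $q$, and coprime to $\cf$.
\item The norms $\No(\ell)$ are distinct rational primes in $[L,2L]$, unramified in $F$.
\item $\abs{\ell_\nu}\asymp L^{1/n}$ for all $\nu$.
\end{itemize}
Indeed, prime ideals of higher degree and divisors of $\cf$ are negligible in number. The last property is arranged by multiplying with totally positive units congruent to $1$ modulo $q$.

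For $h\in G(F_\nu)$ define $r(h)\geq0$ by $h\in Z(F_\nu)K_\nu a(e^{r(h)})K_\nu$. For $j\in\{0,1,2\}$ and a tuple $\delta=(\delta_\nu)$ with $T_\nu^{-1}\leq\delta_\nu\leq1$, let $M_j(\delta)$ be the number of $\gamma\in G(F)$ such that
\begin{equation}\label{eq:M}
\begin{gathered}
\det\gamma=(\ell_1\ell_2)^j\text{ for some }\ell_1,\ell_2\in\Pc,\qquad r\big((g^{-1}\gamma g)_\nu\big)\leq\delta_\nu\text{ for all }\nu,\\
(g^{-1}\gamma g)_\fin\text{ lies in $\Rc$ and is scalar modulo $qM_2(\Oh)$.}
\end{gathered}
\end{equation}

\begin{prop}\label{pr:pretrace}
We have
\[
\Phi_V(g)\preccurlyeq\dim V\cdot N\max_\delta\frac{\abs T_\infty^{1/2}}{\abs\delta_\infty^{1/2}}\Big(\frac{M_0(\delta)}L+\frac{M_1(\delta)}{L^3}+\frac{M_2(\delta)}{L^4}\Big).
\]
\end{prop}

\begin{proof}
Let $S$ now be the set of primes dividing $q\cf$. At every place $v\notin S$, finite or not, write $\pi_v=\eta_v\otimes\pi_v^0$, where $\pi_v^0$ has trivial central character and a $K_v$-fixed vector. At the finite places $\eta_v$ is unitary and unramified. Put $\eta(h)=\prod_{v\notin S}\eta_v(\det h_v)$. We build a test function in three parts.

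\emph{Archimedean places.} Fix an even function $h_0$, non-negative on $\R$, with $h_0(0)=1$ and with smooth Fourier transform supported very close to $0$. By the Paley--Wiener theorem \cite[Chapter~IV]{He}, there is a real bi-$K_\nu$-invariant function $f_\nu$ on $PGL_2(F_\nu)$, supported in $r\leq\frac12$, with spherical transform $\hat f_\nu(t)=h_0(t-t_\nu)+h_0(t+t_\nu)$. It acts on the spherical vector of $\pi_\nu^0$ by $\hat f_\nu(t_\nu)\geq1$.

The convolution $f_\nu*f_\nu$ is supported in $r\leq1$. There the spherical functions $P_{-1/2+it}(\cosh r)$ and $\sin(2tr)/(2t\sinh r)$, for real and complex $\nu$ respectively, are $\ll(1+\abs tr)^{-n_\nu/2}$. The Plancherel density is $\ll\abs t^{n_\nu}$. Spherical inversion therefore gives
\begin{equation}\label{eq:kernel}
f_\nu*f_\nu\ll T_\nu^{n_\nu}(1+T_\nu r)^{-\frac{n_\nu}2}=\abs{T_\nu}_\nu^{\frac12}\,\abs{T_\nu^{-1}+r}_\nu^{-\frac12}.
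\end{equation}

\emph{Primes outside $S$.} For $l\in\Of$ coprime to $S$, let $\kappa_l$ be $\No(l)^{-1/2}$ times the characteristic function of the image in $\prod'_{\p\notin S}PGL_2(F_\p)$ of the integral matrices whose determinant is $l$ times a unit. These functions act on the unramified vector of $\bigotimes\pi_\p^0$ by real scalars $\lambda(l)$, and they satisfy the Hecke relations. In particular $\lambda(\ell)^2-\lambda(\ell^2)=1$, so $\abs{\lambda(\ell)}+\abs{\lambda(\ell^2)}\geq1$. Choose $i\in\{1,2\}$ with $\sum_{\ell\in\Pc}\abs{\lambda(\ell^i)}\geq\frac12\sharp\Pc$, and put $f_\ur=\sum_{\ell\in\Pc}\operatorname{sgn}(\lambda(\ell^i))\kappa_{\ell^i}$. The Hecke relations give
\begin{equation}\label{eq:amp}
\abs{f_\ur*f_\ur}\leq\sharp\Pc\cdot\kappa_1+\sum_{\ell_1,\ell_2\in\Pc}\big(\kappa_{\ell_1\ell_2}+\kappa_{\ell_1^2\ell_2^2}\big).
\end{equation}

\emph{Primes in $S$.} Let $U$ be the group of elements of $\prod_{\p\in S}\Rc_\p^\times$ that are congruent to the identity modulo $q$. Its image $\bar U$ in $PGL_2(F_S)$ satisfies $\vol(\bar U)^{-1}\preccurlyeq N$. Define a matrix valued function by $f_S=\vol(\bar U)^{-1}\rho^{-1}$ on $Z(F_S)U$ and $f_S=0$ elsewhere.

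Now put $f=\eta^{-1}f_Sf_\ur\prod_\nu f_\nu$ and $\mathcal K(h)=\sum_{\gamma\in PGL_2(F)}f(g^{-1}\gamma h)$. By construction and \eqref{eq:rho},
\[
c_f\,\bphi(g)=\int_{PGL_2(\A)}\bphi(gh)f(h)\,dh=\int_{[G]}\bphi(h)\mathcal K(h)\,dh
\]
with a scalar $c_f\gg L/\log L$. Choose a unit column vector $w$ with $\abs{\bphi(g)w}^2=\Phi_V(g)$. Since $\int_{[G]}\norm\bphi^2=\dim V$, Cauchy--Schwarz and unfolding give
\begin{equation}\label{eq:pretrace}
c_f^2\,\Phi_V(g)\leq\dim V\int_{[G]}\norm{\mathcal K(h)w}^2\,dh=\dim V\sum_{\gamma\in PGL_2(F)}w^*k(g^{-1}\gamma g)\,w,
\end{equation}
where
\[
k(h)=\int_{PGL_2(\A)}f(h')^*f(hh')\,dh'=\Big(\eta^{-1}f_S\,(f_\ur*f_\ur)\prod_\nu(f_\nu*f_\nu)\Big)(h).
\]
We bound $f_S$ in operator norm by $\vol(\bar U)^{-1}$, and insert \eqref{eq:kernel} and \eqref{eq:amp}.

Suppose that $\gamma$ contributes to the term $\kappa_l$, where $l=(\ell_1\ell_2)^j$. Then $(g^{-1}\gamma g)_\fin=zh$ with $z\in\A_\fin^\times$, $h\in\Rc$, $\det h\in l\Oh^\times$ and $h\equiv1$ modulo $q$. By \eqref{eq:q}, the quotient $\det\gamma/l$ is a square in $F$. We may thus rescale $\gamma$ to have determinant $l$, and then $z\in\Oh^\times$. So $\gamma$ satisfies \eqref{eq:M}, with $\delta_\nu$ the least power of $2$ that is at least $\max(r,T_\nu^{-1})$. There are $\preccurlyeq1$ such tuples $\delta$. Since $\kappa_l\ll L^{-j}$, the result follows on dividing by $c_f^2$.
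\end{proof}

\subsection{Estimating the geometric side}

Fix $j$ and $\delta$, and put $X=L^j$. For $\gamma=\mat abcd$ satisfying \eqref{eq:M} write
\[
e=a-d,\qquad g^{-1}\gamma g=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad E=A-D.
\]
Multiplying out gives
\begin{equation}\label{eq:coord}
C=cy,\qquad E=e-2cx,\qquad yB=b+ex-cx^2,
\end{equation}
and
\begin{equation}\label{eq:disc}
(\tr\gamma)^2-4\det\gamma=e^2+4bc=E^2+4BC.
\end{equation}
We call $\gamma$ \emph{parabolic} if \eqref{eq:disc} vanishes. Note that $\gamma$ is determined by $(c,e,b)$ and $\tr\gamma$.

The finite parts of $A,B,D$ lie in $\Oh$ and that of $C$ lies in $\s\Oh$. In particular $\tr\gamma\in\Of$. At a place $\nu$, let $\mu\in F_\nu$ be a square root of the totally positive number $\det\gamma$, so that $\abs\mu\asymp X^{1/n}$. The Cartan decomposition of $SL_2(F_\nu)$ gives
\begin{equation}\label{eq:cartan}
(g^{-1}\gamma g)_\nu=\mu\begin{pmatrix}\zeta_1&\zeta_2\\-\bar\zeta_2&\bar\zeta_1\end{pmatrix}+O(X^{\frac1n}\delta_\nu),\qquad\zeta_1,\zeta_2\in F_\nu,\quad\abs{\zeta_1}^2+\abs{\zeta_2}^2=1.
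\end{equation}
All entries are therefore $\ll X^{1/n}$. With $\vartheta=\mu/\abs\mu$ we also get
\begin{equation}\label{eq:surface}
(E_\nu,B_\nu)=\big(i\vartheta sX^{\frac1n},\,-\vartheta^2\bar C_\nu\big)+O(X^{\frac1n}\delta_\nu)
\end{equation}
for some real $s\ll1$. At a real place $s=0$ and $\vartheta^2=1$.

\begin{lemma}\label{lm:triples}
The matrices \eqref{eq:M} with $c\neq0$ give rise to
\[
\ll X+\frac{X^2\abs\delta_\R}{N^{1/2}}+\frac{X^3\abs\delta_\R^2\abs\delta_\C}N
\]
triples $(c,e,b)$. The parabolic ones among them give rise to
\[
\ll\frac{X\abs\delta_\infty}{N^{1/2}}+\frac{X^2\abs\delta_\infty^2}N
\]
triples.
\end{lemma}

\begin{proof}
As $cy$ lies in a box of size $\ll X/N$, there are $\ll X/(N\abs y_\A)$ choices for $c\neq0$. Fix one of them.

Let $\Delta\in[\abs\delta_\C,1]$ be a parameter. Choose $\delta'_\nu\in[\delta_\nu,1]$ at the complex places so that $\abs{\delta'}_\C=\Delta$, and put $\delta'_\nu=\delta_\nu$ at the real places. At a complex place, let $\vartheta$ and $s$ in \eqref{eq:surface} move in steps of length $\delta'_\nu$. This confines $(E_\nu,B_\nu)$ to $O(\delta_\nu'^{-2})$ balls of radius $O(X^{1/n}\delta'_\nu)$. At a real place one such ball suffices. Hence $(E,B)$ lies in a union of $\ll\Delta^{-1}$ translates of $\Bc^2$, where $\Bc$ is a box of size $\ll X\abs\delta_\R\Delta$.

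By \eqref{eq:coord}, the vector $y(E,B)$ differs from $(e,b)g$ by a vector that depends only on $c$. Put $P=\abs y_\A X\abs\delta_\R N^{1/2}$. Lemma~\ref{lm:box}(b) bounds the number of pairs $(e,b)$ by
\[
\ll\Delta^{-1}+P+\abs y_\A X^2\abs\delta_\R^2\,\Delta.
\]
Take $\Delta=\max(\abs\delta_\C,(1+P)^{-1})$. Since $\abs y_\A X^2\abs\delta_\R^2=P^2/(N\abs y_\A)\ll P^2$, the bound becomes
\[
\ll1+P+\abs y_\A X^2\abs\delta_\R^2\abs\delta_\C.
\]
Multiplying by the number of choices for $c$ and using $N\abs y_\A\gg1$ proves the first claim.

Now let $\gamma$ be parabolic. Then $b$ is determined by $(c,e)$. Since $E^2=-4BC$ and $\s$ is square-free, the finite part of $E$ lies in $\s\Oh$. At a place $\nu$ we have $g^{-1}\gamma g=\pm\mu(1+Y)$ with $Y$ nilpotent. The squared Hilbert--Schmidt norm of $1+Y$ equals both $2\cosh r$ and $2+\norm Y^2$. So $Y\ll\delta_\nu$, and $C_\nu,E_\nu\ll X^{1/n}\delta_\nu$. Thus
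\[
(2c,-e)g=(2C,-E)\in\Bc^2
\]
for a box $\Bc$ of size $\ll X\abs\delta_\infty/N$. The second claim follows from Lemma~\ref{lm:box}(b).
\end{proof}

The next lemma is needed only for the bound with $m\geq2$. Its argument is that of \cite{BHMM}.

\begin{lemma}\label{lm:rigid}
If $j\in\{1,2\}$ and some non-parabolic $\gamma$ satisfies \eqref{eq:M}, then $\abs\delta_\C^{-1/2}\ll L^{2m-2}$.
\end{lemma}

\begin{proof}
Put $l=\ell_1\ell_2$ and $\xi=(\tr\gamma)^{2/j}/l\in F$, so that $\xi^j=(\tr\gamma)^2/\det\gamma$. We have $\abs{\xi_\nu^j}\leq4\cosh^2(\frac12)<6$, and \eqref{eq:cartan} gives $\operatorname{Im}\xi_\nu\ll\delta_\nu$.

Suppose that $\xi$ is integral. Since $E$, $B$ and $C$ vanish modulo $q$, equation \eqref{eq:disc} shows that $(\xi^j-4)/q^2$ is integral. All its conjugates have modulus less than $1$, so it is zero and $\gamma$ is parabolic, a contradiction.

So $\xi$ has a pole, say at $(\ell_1)$. It has no other pole above the rational prime $\No(\ell_1)$. Therefore $(\ell_1)$ is the only prime of $F$ above its restriction to $\Q(\xi)$. Its local degree is one, so $F=\Q(\xi)$. Consider
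\[
\prod_{(\sigma,\sigma')}\sigma(l)\,\sigma'(l)\,\big(\sigma(\xi)-\sigma'(\xi)\big),
\]
taken over ordered pairs of distinct embeddings $F\to\C$ that agree on $F^\R$. This is a non-zero rational integer. The factors $\sigma(l)\sigma'(l)$ contribute $\No(l)^{2m-2}\ll L^{4m-4}$. All differences are $O(1)$, and each complex place $\nu$ supplies two pairs $(\sigma,\bar\sigma)$ for which the difference is $O(\delta_\nu)$. Hence $1\ll L^{4m-4}\abs\delta_\C$.
\end{proof}

\begin{prop}\label{pr:bulk}
With $\Lambda=\min(\abs T_\C^{1/2},L^{2m-2})$ we have
\[
\Phi_V(g)\preccurlyeq\dim V\Big(\frac{N\abs T_\infty}L+L^2\abs T_\infty^{\frac12}+\Lambda N^{\frac12}\abs T_\infty^{\frac12}+N\abs T_\infty^{\frac12}\abs y_\A\Big).
\]
\end{prop}

\begin{proof}
First let $j\in\{1,2\}$, so that there are $\ll L^2$ possible determinants. We split $M_j(\delta)$ into three parts.

\emph{Matrices with $c=0$.} Here $a=A$ and $d=D$ are integers with product $\det\gamma$. By Lemma~\ref{lm:box}(c) there are $\preccurlyeq L^2$ pairs $(a,d)$. By \eqref{eq:surface}, the entry $B=(b+ex)/y$ lies in a box of size $\ll X\abs\delta_\infty$. The contribution is
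\begin{equation}\label{eq:c1}
\preccurlyeq L^2\big(1+X\abs\delta_\infty\abs y_\A\big).
\end{equation}

\emph{Parabolic matrices with $c\neq0$.} The determinant fixes the trace up to sign. By Lemma~\ref{lm:triples} the contribution is
\begin{equation}\label{eq:c2}
\ll L^2\Big(\frac{X\abs\delta_\infty}{N^{1/2}}+\frac{X^2\abs\delta_\infty^2}N\Big).
\end{equation}

\emph{Non-parabolic matrices with $c\neq0$.} We claim that each triple $(c,e,b)$ admits $\preccurlyeq L^2/X$ traces. For $j=1$ this holds because $\tr\gamma$ lies in a box of size $\ll L$. For $j=2$ it follows from Lemma~\ref{lm:box}(c) and
\[
(\tr\gamma-2\ell_1\ell_2)(\tr\gamma+2\ell_1\ell_2)=e^2+4bc\neq0.
\]
If such matrices exist, then $\abs\delta_\C^{-1/2}\ll\Lambda$ by Lemma~\ref{lm:rigid} and the inequality $\delta_\nu\geq T_\nu^{-1}$. Hence $\abs\delta_\R\leq\abs\delta_\R^{1/2}\ll\Lambda\abs\delta_\infty^{1/2}$. By Lemma~\ref{lm:triples} the contribution is
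\begin{equation}\label{eq:c3}
\preccurlyeq L^2\Big(1+\frac{X\Lambda\abs\delta_\infty^{1/2}}{N^{1/2}}+\frac{X^2\abs\delta_\infty}N\Big).
\end{equation}

Adding \eqref{eq:c1}--\eqref{eq:c3} and using $L\leq X\leq L^2$, we find
\begin{equation}\label{eq:total}
\frac{M_j(\delta)}{L^{2+j}}\preccurlyeq\frac1L+\frac{L^2\abs\delta_\infty}N+\frac{\Lambda\abs\delta_\infty^{1/2}}{N^{1/2}}+\abs\delta_\infty\abs y_\A.
\end{equation}

For $j=0$ we have $X=1$. There are then $O(1)$ traces, $O(1)$ triples with $c\neq0$, and $O(1)$ pairs $(a,d)$ when $c=0$. So $M_0(\delta)\ll1+\abs\delta_\infty\abs y_\A$, and $M_0(\delta)/L$ is also bounded by the right hand side of \eqref{eq:total}. Insert these bounds into Proposition~\ref{pr:pretrace} and use $\abs T_\infty^{-1}\leq\abs\delta_\infty\leq1$.
\end{proof}

\section{The endgame}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:3}]
By Proposition~\ref{pr:domain} we may assume that $g$ is reduced. Apply Proposition~\ref{pr:whit} if $\abs y_\A\geq\abs T_\infty^{1/4}N^{-1/2}$, and Proposition~\ref{pr:bulk} otherwise. In both cases
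\[
\Phi_V(g)\preccurlyeq\dim V\Big(\frac{N\abs T_\infty}L+L^2\abs T_\infty^{\frac12}+\Lambda N^{\frac12}\abs T_\infty^{\frac12}+N^{\frac12}\abs T_\infty^{\frac34}\Big).
\]

For the first bound take $L=c_0(\log2Q)^2N^{1/3}\abs T_\infty^{1/6}$ and use $\Lambda\leq\abs T_\C^{1/2}$. The third term is at most $\abs T_\R^{1/2}\abs T_\C N^{1/2}$, and the other three are $\preccurlyeq\abs T_\infty^{5/6}N^{2/3}$.

For the second bound take $L=c_0(\log2Q)^2(N\abs T_\infty)^{1/(4m-2)}$ and use $\Lambda\leq L^{2m-2}$. The first and third terms are $\preccurlyeq(N\abs T_\infty)^{1-1/(4m-2)}$. Since $m\geq2$, the other two are $\preccurlyeq(N\abs T_\infty)^{5/6}$, which is no larger.
\end{proof}

Theorems~\ref{th:1} and~\ref{th:2} now follow from Corollary~\ref{cor:red}.

\end{document}
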